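# Vector equilibrium problems beyond positive definiteness and weak admissibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hardy and Kuijlaars proved that the energy of a logarithmic vector equilibrium problem has compact sub-level sets if the interaction matrix is positive definite and the external fields are weakly admissible. We replace both hypotheses by sharp ones. For plates without one-point components, the conclusion holds for all weakly admissible fields if and only if the matrix is strictly copositive on every family of plates with a common point on the Riemann sphere. In that case a minimizer exists for a given field if and only if a capacitary integral converges. We also prove a maximum principle for vector potentials. It shows that minimizers of weakly admissible problems have bounded spherical potentials and finite logarithmic moments, which answers a question of Hardy and Kuijlaars.

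## 1. Introduction

### 1.1 Setting

The data are:

- a real symmetric $d\times d$ matrix $C=(c_{ij})$;
- closed sets $\Delta_1,\dots,\Delta_d\subset\mathbb C$, called plates;
- masses $m_1,\dots,m_d>0$;
- lower semicontinuous (l.s.c.) fields $V_i:\Delta_i\to(-\infty,\infty]$, each finite on a nonpolar set.

A *vector* $\mu=(\mu_1,\dots,\mu_d)$ consists of finite positive measures $\mu_i$ on $\Delta_i$, and we write $\bar\mu=\sum_i\mu_i$. Let $\mathcal M$ be the set of vectors with $\|\mu_i\|=m_i$, with the weak topology. The problem is to minimize over $\mathcal M$
$$\sum_{i,j}c_{ij}\iint\log\frac1{|x-y|}\,d\mu_i(x)\,d\mu_j(y)+\sum_i\int V_i\,d\mu_i. \tag{1}$$

Following [HK], identify $\hat{\mathbb C}$ with a sphere of diameter $1$ in $\mathbb R^3$. The Euclidean distance on it is
$$[x,y]=\frac{|x-y|}{\sqrt{1+|x|^2}\sqrt{1+|y|^2}}\le1 .$$
Put $k(x,y)=\log(1/[x,y])\ge0$ and
$$U^\nu(x)=\int k(x,y)\,d\nu(y),\qquad I(\nu,\rho)=\int U^\nu d\rho,\qquad I(\nu)=I(\nu,\nu),$$
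$$Q(\mu)=\sum_{i,j}c_{ij}I(\mu_i,\mu_j),\qquad W_i(x)=V_i(x)-(Cm)_i\log(1+|x|^2).$$
A vector has *finite energy* if $I(\bar\mu)<\infty$. Let $\mathcal D$ be the nonempty set of $\mu\in\mathcal M$ of finite energy with $W_i\in L^1(\mu_i)$ for all $i$. Define
$$J(\mu)=Q(\mu)+\sum_i\int W_i\,d\mu_i\quad\text{on }\mathcal D,\qquad J=+\infty\quad\text{on }\mathcal M\setminus\mathcal D .$$
For $\mu\in\mathcal D$ with finite logarithmic moments $\int\log(1+|x|)\,d\mu_i$, this equals (1).

The fields are *weakly admissible* if all $W_i$ are bounded below. In that case $J$ is the functional of [HK]. We call $J$ *inf-compact* if $\{J\le\alpha\}$ is compact for every real $\alpha$. Then $J$ is l.s.c., and it attains its minimum on every closed set that meets $\mathcal D$.

### 1.2 Known results

The main theorem of Hardy and Kuijlaars [HK] states that $J$ is inf-compact, and strictly convex on $\mathcal D$, if $C$ is positive definite and the fields are weakly admissible. They asked whether the components of the minimizer have finite logarithmic moments. For $d=1$, Bloom, Levenberg and Wielonsky showed that they do [BLW, Theorem 3.4 and its proof].

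Beckermann, Kalyagin, Matos and Wielonsky [BKMW] allow positive semidefinite $C$, and also variable masses. They prove existence of a minimizer when $V_i(x)/\log|x|\to\infty$ and
$$\text{some }y\in\operatorname{Im}C\text{ satisfies }y_iy_j>0\text{ whenever }\operatorname{dist}(\Delta_i,\Delta_j)=0. \tag{2}$$
They obtain uniqueness and compactness of the supports under further conditions.

Touching plates are also treated by Balogh and Bertola [BB], with $C$ positive definite and fields that blow up at the contacts, and by Fuglede and Zorii [FZ], for constrained condensers. For scalar problems with general kernels, Zorii [Z] allows the field to contain the potential of a signed measure of finite energy, which may be unbounded below.

### 1.3 New results

Call $S\subset\{1,\dots,d\}$ *good* if $C_S=(c_{ij})_{i,j\in S}$ is strictly copositive, that is, $v^tC_Sv>0$ for every nonzero $v$ with nonnegative entries. Otherwise call $S$ *bad*. Subsets of good sets are good. Closures are taken in $\hat{\mathbb C}$. For a Borel set $E$ let
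$$\operatorname{Cap}E=\sup\{1/I(\nu):\ \nu\text{ a probability measure with compact support in }E\}.$$
This vanishes exactly when $E$ is polar. Consider three conditions.

**(F)** For every $i$, $\displaystyle\int_0^\infty t\operatorname{Cap}\{x\in\Delta_i:W_i(x)<-t\}\,dt<\infty$.

**(P)** For every $p\in\hat{\mathbb C}$, the set $S(p)=\{i:p\in\overline{\Delta_i}\}$ is good.

**(G)** There are $\gamma,A>0$ such that $Q(\nu)\ge\gamma I(\bar\nu)-A\|\bar\nu\|^2$ for all vectors $\nu$ of finite energy and arbitrary masses.

**Theorem 1.** *Let $C$ be any real symmetric matrix.*

*(a) If (F) fails, then $\inf J=-\infty$ and $J$ is not inf-compact.*

*(b) If (F) and (G) hold, then $J$ is inf-compact.*

*(c) If $J$ is inf-compact and all $W_i$ are bounded above, then (G) holds.*

*(d) (P) implies (G). The converse holds if no $\overline{\Delta_i}$ has a one-point component.*

Applying (c) with $W_i\equiv0$, we obtain the following.

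- For arbitrary plates, $J$ is inf-compact for all weakly admissible fields if and only if (G) holds. For finite unions of curves and closed domains, this is the matrix condition (P).
- The compactness theorem of [HK] holds for all plates if and only if $C$ is strictly copositive.
- Under (G), a minimizer exists if and only if (F) holds.

For example, let the plates be the three sides of a triangle, with $V_i=0$, $c_{ii}=1$, and $c_{ij}=-\theta\le0$ for $i\ne j$. The theorems of [HK] and [BKMW] require $\theta<1/2$. In fact $J$ is inf-compact exactly when $\theta<1$. Note also that for $d\ge5$ a strictly copositive matrix need not be the sum of a positive semidefinite matrix and an entrywise nonnegative one; see [HN].

Condition (F) identifies the critical growth at infinity.

**Corollary 2.** *Let $f\ge0$ be nondecreasing.*

*(a) If $W_i(x)\ge-f(\log|x|)$ for large $|x|$ and $\int^\infty f(s)^2s^{-2}ds<\infty$, then the $i$-th integral in (F) is finite.*

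*(b) If $\Delta_i$ contains an unbounded connected set, $W_i(x)\le-f(\log|x|)$ for large $|x|$, and $\int^\infty f(s)^2s^{-2}ds=\infty$, then (F) fails.*

Thus, for $d=1$, $c_{11}=m_1=1$ and $\kappa,\alpha>0$, the field $\log(1+|x|^2)-\kappa(\log^+|x|)^\alpha$ on $\mathbb R$ or $\mathbb C$ has an equilibrium measure exactly when $\alpha<1/2$.

Fields that are unbounded above can screen bad contacts, as in [BB]. Write $x^\pm=\max(\pm x,0)$. The following condition is weaker than (P).

**(P′)** There are $a_i>2\sum_jc_{ij}^-m_j$ and $b\ge0$ such that the functions $\ell_i=b+W_i^+/a_i$ satisfy
$$\log\frac1{\max_{i,j\in S}[x_i,x_j]}\le\max_{i\in S}\ell_i(x_i) \tag{3}$$
for every bad $S$ and all points $x_i\in\Delta_i$, $i\in S$.

If $\bigcap_{i\in S}\overline{\Delta_i}=\emptyset$, the left side of (3) is bounded by compactness. So (P) implies (P′) for all fields.

Say that $S$ is in *solid contact* if there are $M\in\mathbb R$ and nondegenerate continua $\Gamma_i\subset\hat{\mathbb C}$, $i\in S$, with a common point, such that $\Gamma_i\setminus\{\infty\}\subset\{x\in\Delta_i:W_i(x)\le M\}$.

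**Theorem 3.** *(a) If (F) and (P′) hold, then $J$ is inf-compact.*

*(b) If $J$ is inf-compact, then every set in solid contact is good.*

*(c) Let the plates be semialgebraic without isolated points, and let the $V_i$ be locally bounded. Let $S_\infty$ be the set of $i$ for which $\Delta_i$ is unbounded and $W_i$ is bounded above. Assume $V_i(x)/\log|x|\to\infty$ on the other unbounded plates. Then $J$ is inf-compact if and only if (F) holds and the sets $S_\infty$ and $S(p)$, $p\in\mathbb C$, are all good.*

Part (a) contains the existence theorem of [BKMW] for fixed masses. Indeed, suppose that $C$ is positive semidefinite, (2) holds, and $S$ is bad. Some nonzero $v\ge0$ supported in $S$ has $Cv=0$, so $y\cdot v=0$. Hence two plates $\Delta_i,\Delta_j$ with $i,j\in S$ are at a distance $\delta>0$. The left side of (3) is then at most $\log(1/\delta)+\log(1+\max(|x_i|,|x_j|)^2)$. Their growth assumption now gives (P′), and also (F).

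**Theorem 4.** *Assume (P′), and let $\mu\in\mathcal D$ minimize $J$ on $\mathcal M$.*

*(a) Suppose all $W_i$ are bounded below quasi-everywhere (q.e.). Then every $U^{\mu_i}$ is bounded on $\hat{\mathbb C}$. In particular $\int\log(1+|x|)\,d\mu_i<\infty$. Moreover, $\mu_i$ has compact support if $W_i(x)\to+\infty$ as $|x|\to\infty$.*

*(b) Conversely, if all $U^{\mu_j}$ are bounded, then all $W_i$ are bounded below q.e. If some $\Delta_i$ is non-thin at $\infty$ and $W_i(x)\to-\infty$ as $|x|\to\infty$, then some $\mu_j$ has infinite logarithmic moment.*

*(c) In the situation of (a), let $x_0\in\hat{\mathbb C}$. Suppose that for each $i\in S(x_0)$ the plate $\Delta_i$ is non-thin at $x_0$ and $W_i$ has a finite limit at $x_0$. Then every $U^{\mu_j}$ is continuous at $x_0$.*

*Part (a) also holds for minimizers under upper constraints $\mu_i\le\sigma_i$, provided each $\sigma_i$ dominates a measure $\rho_i$ on $\Delta_i$ with $I(\rho_i)<\infty$, $W_i\in L^1(\rho_i)$ and $\|\rho_i\|>m_i$.*

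Part (a) answers the question of [HK] for every $d$ and arbitrary plates. As far as I know, it is new even for positive definite $C$. Together, (a) and (b) show that weak admissibility, up to polar sets, is the exact condition for bounded potentials.

Finally we treat the convexity half of the theorem of [HK]. The sufficiency argument is that of [BKMW]; we add a converse.

**Proposition 5.** *Assume (F). Suppose that $C$ is positive semidefinite, and that $C_S$ is positive definite whenever $\bigcap_{i\in S}\{V_i<\infty\}$ is nonpolar. Then $J$ is strictly convex on $\mathcal D$. If $\{1,\dots,d\}$ is in solid contact, these two conditions are also necessary.*

No uniqueness is claimed for indefinite $C$, and (P′) is not claimed to be necessary in general.

## 2. Preliminaries

Put $c=\max|c_{ij}|$ and fix $\mu^0\in\mathcal D$. Let $B(p,r)$ denote the open ball for the distance $[\cdot,\cdot]$.

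The form $I$ is an inner product on differences of measures of finite energy. For total mass zero, positivity is [CKL, Theorem 2.5]; see [HK, Proposition 3.1]. The general case follows because normalized area measure has constant potential $1/2$. This also gives $\operatorname{Cap}\le2$.

A measure $\nu$ of finite energy has no atoms, and by inner regularity
$$\nu(E)^2\le\operatorname{Cap}(E)\,I(\nu|_E). \tag{4}$$
Since $[x,y]\le2/R$ for $|x|,|y|\ge R$, we have
$$\operatorname{Cap}\{|x|\ge R\}\le1/\log(R/2)\qquad(R>2). \tag{5}$$

By Frostman's theorem [BLW, Theorem 2.3], a compact set $K$ carries a measure $\omega$ of mass $\operatorname{Cap}K$ with $U^\omega\le1$ on $\operatorname{supp}\omega$. If $x'$ is a point of the support nearest to $x$, then $[x',y]\le2[x,y]$ for $y$ in the support. Therefore
$$U^\omega\le1+2\log2<3\quad\text{everywhere}. \tag{6}$$

**Lemma 6.** *Let $\Gamma_i$ be finitely many nondegenerate continua through $p\in\hat{\mathbb C}$. For small $r$ there are probability measures $\nu_i^r$ carried by $\{x\in\Gamma_i\setminus\{\infty\}:[x,p]\le r\}$ such that $I(\nu_i^r,\nu_j^r)=\log(1/r)+O(1)$ for all $i,j$.*

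*Proof.* Rotate the sphere so that $p=0$. For small $r$, the component of $\Gamma_i\cap\{|x|\le r\}$ containing $0$ reaches $|x|=r$. Its planar logarithmic capacity is therefore at least $r/4$ [R, Theorem 5.3.2]. Its equilibrium measure $\nu_i^r$ has $I(\nu_i^r)\le\log(1/r)+O(1)$, and has no atoms. Cauchy–Schwarz gives the upper bound for the mutual energies. The lower bound follows from $[x,y]\le2r$. ∎

We use a decomposition of the kernel over balls, of the kind introduced by Fefferman and de la Llave [FL]. Let $D_{z,t}\subset\mathbb R^3$ be the open ball with centre $z$ and diameter $e^{-t}$. Put
$$\psi_t(x,y)=\frac{\operatorname{vol}\{z:x,y\in D_{z,t}\}}{\operatorname{vol}D_{0,t}}=\psi(e^t[x,y]).$$
Here $\psi(u)=1-\frac32u+\frac12u^3$ on $[0,1]$, and $\psi=0$ on $[1,\infty)$. Then
$$\langle\nu,\rho\rangle_t:=\iint\psi_t\,d\nu\,d\rho=\frac1{\operatorname{vol}D_{0,t}}\int_{\mathbb R^3}\nu(D_{z,t})\rho(D_{z,t})\,dz. \tag{7}$$
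For $s\ge0$ let $k_s=(k-s)^+$, so that $k_0=k$. Direct integration gives
$$k_s(x,y)=\int_s^\infty\psi_t(x,y)\,dt+h(e^s[x,y]), \tag{8}$$
where $h(u)=\frac32(1-u)-\frac16(1-u^3)$ on $[0,1]$, and $h=0$ on $[1,\infty)$. The function $h$ is continuous and $0\le h\le4/3$.

## 3. The condition on the fields

The estimates in this section are a dual form of the strong capacitary inequality of Maz'ya, Adams and Hansson; see [AH, Chapter 7]. For fixed $i$ put $\kappa_n=\operatorname{Cap}\{W_i<-2^n\}$. The $i$-th integral in (F) is finite exactly when $\sum_{n\ge0}4^n\kappa_n<\infty$.

**Lemma 7.** *Assume (F). On the finite-energy vectors of $\mathcal M$ define $J^+(\mu)=Q(\mu)+\sum_i\int W_i^+d\mu_i$. Suppose that $J^+$ is l.s.c. on this set, and that $J^+(\mu)\ge\gamma I(\bar\mu)-A$ for some $\gamma,A>0$. Then $J$ is inf-compact.*

*Proof.* The sets $E_n=\{2^n<W_i^-\le2^{n+1}\}$ are disjoint and $k\ge0$. Hence $\sum_nI(\nu|_{E_n})\le I(\nu)$ for any $\nu$ of finite energy on $\Delta_i$. By (4) and Cauchy–Schwarz,
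$$\int_{\{W_i^->2^N\}}W_i^-\,d\nu\le\sum_{n\ge N}2^{n+1}\nu(E_n)\le2\Big(\sum_{n\ge N}4^n\kappa_n\Big)^{1/2}I(\nu)^{1/2}. \tag{9}$$
So on finite-energy vectors,
$$J(\mu)=J^+(\mu)-\sum_i\int W_i^-d\mu_i\ge\gamma I(\bar\mu)-A'\big(1+I(\bar\mu)^{1/2}\big).$$

Let $J(\mu^n)\le\alpha$. Then $I(\bar\mu^n)$ is bounded, and the sequence is tight by (4) and (5). Pass to a subsequence converging to $\mu\in\mathcal M$. Since $I$ is l.s.c., $\mu$ has finite energy.

The function $\min(W_i^-,2^N)$ is bounded and upper semicontinuous. The remainder is uniformly small by (9). Therefore $\limsup_n\int W_i^-d\mu_i^n\le\int W_i^-d\mu_i$, and $J(\mu)\le\alpha$. ∎

Note that (9) uses only (F). So under (F), $W_i^-$ is integrable for every measure of finite energy on $\Delta_i$.

**Proof of Theorem 1(a).** Suppose $\sum4^n\kappa_n=\infty$ for the index $i$, and fix $N$. Choose compact subsets of $\{W_i<-2^n\}$ of capacity at least $\kappa_n/2$, and let $\omega_n$ be their measures from (6). Keep finitely many $n\ge N$, and multiply the $\omega_n$ by a common factor at most $1$, so that
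$$\sum_n4^n\|\omega_n\|=2^N .$$
Put $\rho=\sum_n2^n\omega_n$. Then $\|\rho\|\le1$, the function $W_i$ is bounded on $\operatorname{supp}\rho$, and $\int W_i\,d\rho\le-2^N$. By (6),
$$I(\rho)\le2\sum_{n\le l}2^{n+l}\cdot3\|\omega_l\|\le12\sum_l4^l\|\omega_l\|=12\cdot2^N .$$
Fix $\theta\in(0,m_i]$ with $24c\theta\le1$. Replace $\mu_i^0$ by $\theta\rho+(1-\theta\|\rho\|/m_i)\mu_i^0$. The new vector lies in $\mathcal D$. By Cauchy–Schwarz, its value of $J$ is at most
$$12c\theta^22^N-\theta2^N+O(2^{N/2})\le-\theta2^{N-1}+O(2^{N/2}).$$
Thus $\inf J=-\infty$. The sets $\{J\le-n\}$ are nonempty and nested, with empty intersection. They cannot all be compact. ∎

**Proof of Corollary 2.** Fix a large $s_0$ and let $g(t)=\inf\{s\ge s_0:f(s)>t\}$, with $\inf\emptyset=\infty$.

In case (a), $\{W_i<-t\}\subset\{\log|x|\ge g(t)\}$ for large $t$. By (5), its capacity is at most $2/g(t)$.

In case (b), $\{W_i<-t\}\supset\Delta_i\cap\{\log|x|>g(t)\}$. By Lemma 6 with $p=\infty$, its capacity is at least $1/(2g(t))$.

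Both claims now follow from
$$\int_0^\infty\frac{t\,dt}{g(t)}=\int_0^\infty t\int_{s_0}^\infty\mathbf 1_{\{f(s)>t\}}\frac{ds}{s^2}\,dt=\frac12\int_{s_0}^\infty\frac{f(s)^2}{s^2}\,ds.\qquad∎$$

## 4. Sufficiency of the contact conditions

Assume (P′). Singletons are good, since $W_i$ is finite somewhere. By compactness of the simplex there is $\gamma\in(0,c]$ such that
$$\sum_{i,j}(c_{ij}-\gamma)v_iv_j\ge0\quad\text{for all }v\ge0\text{ with good support}. \tag{10}$$
Decrease $\gamma$ so that also $2\sum_j(c_{ij}^-+\gamma)m_j\le a_i$ for all $i$. Put $\Psi_t(\nu)=\sum_{i,j}c_{ij}\langle\nu_i,\nu_j\rangle_t$.

**Lemma 8.** *Under (P′), for every vector $\nu$ and every $t\ge0$,*
$$\Psi_t(\nu)\ge\gamma\langle\bar\nu,\bar\nu\rangle_t-2\sum_{i,j}(c_{ij}^-+\gamma)\,\|\nu_j\|\,\nu_i\{\ell_i>t\}.$$

*Proof.* Let $\nu_i'$ be the restriction of $\nu_i$ to $\{\ell_i\le t\}$. Points of $D_{z,t}$ are at mutual distance less than $e^{-t}$. So by (3), the numerical vector $(\nu_i'(D_{z,t}))_i$ has good support. By (10) and (7),
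$$\sum_{i,j}(c_{ij}-\gamma)\langle\nu_i',\nu_j'\rangle_t\ge0 .$$
The positive measure $\nu_i\otimes\nu_j-\nu_i'\otimes\nu_j'$ has mass at most $\|\nu_j\|\,\nu_i\{\ell_i>t\}+\|\nu_i\|\,\nu_j\{\ell_j>t\}$. Also $(c_{ij}-\gamma)\psi_t\ge-(c_{ij}^-+\gamma)$. Summing over $i,j$ proves the lemma. ∎

**Proof of Theorem 3(a).** For $\mu\in\mathcal M$ put
$$\Theta_t(\mu)=\Psi_t(\mu)+\sum_ia_i\,\mu_i\{\ell_i>t\}.$$
This is l.s.c. in $\mu$, since $\psi_t$ is continuous and $\{\ell_i>t\}$ is open in $\Delta_i$. Lemma 8 gives $\Theta_t(\mu)\ge\gamma\langle\bar\mu,\bar\mu\rangle_t\ge0$. For $\mu$ of finite energy, (8) gives
$$J^+(\mu)=\int_0^\infty\Theta_t(\mu)\,dt+\sum_{i,j}c_{ij}\iint h([x,y])\,d\mu_i\,d\mu_j-b\sum_ia_im_i .$$
The middle term is bounded and continuous. So $J^+$ is l.s.c. by Fatou's lemma, and $J^+(\mu)\ge\gamma I(\bar\mu)-A$ by (8). Apply Lemma 7. ∎

**Proof of Theorem 1(d).** If (P) holds, then (P′) holds for the fields $W_i\equiv0$, with $\ell_i\equiv b$. By Lemma 8, $\Psi_t(\nu)-\gamma\langle\bar\nu,\bar\nu\rangle_t\ge0$ for $t\ge b$. For $t<b$ this difference is at least $-2c\|\bar\nu\|^2$. By (8), (G) holds with $A=2c(b+4/3)$.

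Conversely, assume (G) and that there are no one-point components. Let $v\ge0$ be supported in $S(p)$ with $\sum v_i=1$. Apply Lemma 6 to the components of the $\overline{\Delta_i}$ through $p$, and apply (G) to $(v_i\nu_i^r)_i$. This gives
$$v^tCv\,\log(1/r)\ge\gamma\log(1/r)-O(1),$$
so $v^tCv\ge\gamma$. ∎

**Proof of Theorem 1(b).** The lower bound required in Lemma 7 follows from (G). The map $\mu\mapsto\int W_i^+d\mu_i$ is l.s.c. It remains to show that $Q$ is l.s.c. on finite-energy vectors.

Apply (G) to the restriction of $\mu$ to $D_{z,t}$ and integrate over $z$. This gives
$$\sum_{i,j}c_{ij}\iint\psi_tk\,d\mu_i\,d\mu_j\ge-A\langle\bar\mu,\bar\mu\rangle_t .$$
Hence
$$Q(\mu)\ge Q_t(\mu):=\sum_{i,j}c_{ij}\iint(1-\psi_t)k\,d\mu_i\,d\mu_j-A\langle\bar\mu,\bar\mu\rangle_t .$$
The kernel $(1-\psi_t)k$ extends continuously by $0$ to the diagonal, so $Q_t$ is continuous. Since $\bar\mu$ has finite energy and no atoms, $Q_t(\mu)\to Q(\mu)$ as $t\to\infty$ by dominated convergence. So $Q=\sup_tQ_t$ is l.s.c. ∎

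**Remark.** The topological hypothesis in Theorem 1(d) cannot be dropped. Let $\Delta_1=[-1,0]$ and $\Delta_2=\{0\}\cup\bigcup_{n\ge1}E_n$, where $E_n=[e^{-n},e^{-n}+e^{-n^4}]$. Then $\operatorname{Cap}E_n\le n^{-4}$, and $k\le n+1$ on $\Delta_1\times E_n$. As in (9),
$$I(\nu_1,\nu_2)\le\Big(\sum_n(n+1)^2n^{-4}\Big)^{1/2}\|\nu_1\|\,I(\nu_2)^{1/2}.$$
So (G) holds for every $C$ with positive diagonal, although the plates touch.

## 5. Necessity, and convexity

**Lemma 9.** *Assume (F). Let $\beta^n$ be vectors with $\beta_i^n$ carried by $\{W_i\le M\}$ for a fixed $M$, and suppose*
$$I(\bar\beta^n)=1,\qquad\|\bar\beta^n\|\to0,\qquad\limsup_nQ(\beta^n)\le0 .$$
*Then some sub-level set of $J$ is not closed.*

*Proof.* Let $\rho$ have finite energy. By (7), (8) and Cauchy–Schwarz, for every $s\ge0$,
$$I(\bar\beta^n,\rho)\le\big(s+\tfrac43\big)\|\bar\beta^n\|\,\|\rho\|+\Big(\int_s^\infty\langle\rho,\rho\rangle_t\,dt\Big)^{1/2}.$$
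Hence $I(\bar\beta^n,\rho)\to0$. So we may pass to a subsequence, chosen inductively and indexed by $n\ge1$, such that
$$\|\bar\beta^n\|\le2^{-n}\min_im_i,\qquad Q(\beta^n)\le2^{-n},\qquad I\Big(\bar\beta^n,\ \bar\mu^0+\sum_{l<n}\bar\beta^l\Big)\le2^{-n}.$$
For $1\le N\le\infty$ put
$$\xi^N=\sum_{n\le N}\beta^n,\qquad\mu_i^N=\xi_i^N+\big(1-\|\xi_i^N\|/m_i\big)\mu_i^0 .$$
For finite $N$ we have $\mu^N\in\mathcal D$ and $Q(\mu^N)\le1+2c+cI(\bar\mu^0)$. The field terms are bounded above uniformly in $N$. Moreover $\mu^N\to\mu^\infty\in\mathcal M$ in total variation. But $I(\bar\mu^\infty)\ge\sum_nI(\bar\beta^n)=\infty$, so $J(\mu^\infty)=+\infty$. ∎

In the next two proofs, (F) holds by Theorem 1(a).

**Proof of Theorem 1(c).** If (G) fails, there are vectors $\beta^n$ with $I(\bar\beta^n)=1$ and $Q(\beta^n)<1/n-n\|\bar\beta^n\|^2$. Since $Q(\beta^n)\ge-c$, the masses tend to $0$. Lemma 9 gives a contradiction. ∎

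**Proof of Theorem 3(b).** Suppose a bad set $S$ is in solid contact. Take $v\ge0$ supported in $S$ with $\sum v_i=1$ and $v^tCv\le0$. With the measures of Lemma 6, put
$$\beta_i^r=v_i\nu_i^r\Big/I\Big(\sum_jv_j\nu_j^r\Big)^{1/2}.$$
Then $I(\bar\beta^r)=1$. As $r\to0$, we have $\|\bar\beta^r\|\to0$ and $Q(\beta^r)\to v^tCv$. Lemma 9 gives a contradiction. ∎

**Proof of Theorem 3(c).** The sets $\overline{\Delta_i}\subset\mathbb R^3$ are compact and semialgebraic. By the curve selection lemma [BCR, §2.5], each $p\in\overline{\Delta_i}$ is the endpoint of a nonconstant path that otherwise lies in $\Delta_i$. So each nonempty set among $S_\infty$ and the $S(p)$, $p\in\mathbb C$, is in solid contact. Necessity follows from part (b) and Theorem 1(a).

For sufficiency we check (3) for a bad set $S$. We have $\bigcap_{i\in S}\overline{\Delta_i}\subset\{\infty\}$, and may assume equality. Since $S\not\subset S_\infty$, some $l\in S$ has $V_l(x)/\log|x|\to\infty$.

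On $\prod_{i\in S}\overline{\Delta_i}$, the function $[x_l,\infty]$ vanishes wherever $\max_{i,j}[x_i,x_j]$ does. Both functions are continuous and semialgebraic. The Łojasiewicz inequality [BCR, §2.6] gives $N$ and $A$ with
$$[x_l,\infty]^N\le A\max_{i,j}[x_i,x_j].$$
So the left side of (3) is at most $\log A+\frac N2\log(1+|x_l|^2)$. For any choice of $a_l$, this is at most $\ell_l(x_l)$ once $b$ is large. Apply part (a). ∎

**Proof of Proposition 5.** Since $J$ is quadratic on $\mathcal D$, strict convexity means that $Q(\xi)>0$ for every nonzero difference $\xi$ of two elements of $\mathcal D$.

For sufficiency write $C=R^tR$. Then $Q(\xi)=\sum_lI((R\xi)_l)\ge0$, and equality forces $C\xi=0$. Let $E_S$ be the set of points that lie in $\{V_i<\infty\}$ exactly for $i\in S$. If $E_S$ is polar, then $\xi$ vanishes on it. Otherwise $C_S$ is invertible and $\xi_j|_{E_S}=0$ for $j\notin S$, so $C\xi=0$ again gives $\xi|_{E_S}=0$. Hence $\xi=0$.

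For necessity, let $v\in\mathbb R^d$. Let $\alpha_i,\beta_i$ be probability measures on $\Delta_i$ of finite energy that integrate $W_i$. Put $\xi_i=v_i(\alpha_i-\beta_i)$. For small $\varepsilon$, the vectors with components $\frac13(\mu_i^0+m_i\alpha_i+m_i\beta_i)\pm\varepsilon\xi_i$ lie in $\mathcal D$. So $Q(\xi)>0$ unless $\xi=0$.

First take $\alpha_i=\nu_i^r$ from Lemma 6, with the $\beta_i$ fixed. Then $Q(\xi)/\log(1/r)\to v^tCv$, so $C$ is positive semidefinite.

Next let $\bigcap_{i\in S}\{V_i<\infty\}$ be nonpolar. It has a compact nonpolar subset on which all $W_i$, $i\in S$, are bounded. Take distinct probability measures $\alpha,\beta$ of finite energy on this subset, and use them for all $i\in S$. For $v\ne0$ supported in $S$ we get $0<Q(\xi)=v^tCv\,I(\alpha-\beta)$. ∎

## 6. A maximum principle for vector potentials

The equilibrium conditions bound only the signed combination $\sum_jc_{ij}U^{\mu_j}$, and only $\mu_i$-almost everywhere. We must exclude cancellation between large potentials. To do so we integrate the conditions against $k(p,\cdot)\,d\mu_i$ and extract the quadratic form of the vector $(U^{\mu_i}(p))_i$. The scalar model is the inequality $(U^\nu)^2\lesssim U^{U^\nu d\nu}$; compare [GV].

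Write $U_s^\nu=\int k_s(\cdot,y)\,d\nu(y)$. Let $\gamma$ be as in (10), and put $L=40c^2/\gamma$.

**Proposition 10.** *Assume (P′). Let $\mu$ be a vector of finite energy with $\ell_i\in L^1(\mu_i)$. Let $p\in\hat{\mathbb C}$ and $s\ge0$, and put*
$$\lambda_i=(\ell_i-s)^+,\qquad\eta=\sum_i\int_{B(p,2e^{-s})}(1+\lambda_i)\,d\mu_i .$$
*Suppose that $M\ge0$ and that, for each $i$,*
$$2\sum_jc_{ij}U_s^{\mu_j}+L\eta\lambda_i\le M\qquad\mu_i\text{-a.e. on }B(p,e^{-s}). \tag{11}$$
*Then $\sum_jU_s^{\mu_j}(p)\le(2M+16c\eta)/\gamma$.*

*Proof.* Let $\nu$ be the restriction of $\mu$ to $B(p,2e^{-s})$. Then $\|\bar\nu\|\le\eta$, and $U_s^{\nu_j}=U_s^{\mu_j}$ on $B(p,e^{-s})$. Fix $T>0$ and put
$$\chi=\min(k_s(p,\cdot),T),\qquad u_i=\int\chi\,d\nu_i,\qquad u=\sum_iu_i,\qquad\Lambda=\sum_i\int\chi\lambda_i\,d\nu_i .$$
These quantities are finite. By monotone convergence it suffices to prove the bound for $u$. We may assume $u>\eta$, and then $\eta>0$.

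The function $\chi$ vanishes outside $B(p,e^{-s})$. Integrating (11) against $\chi\,d\nu_i$, summing over $i$ and symmetrizing, we get
$$\sum_{i,j}c_{ij}\iint(\chi(x)+\chi(y))\,k_s(x,y)\,d\nu_i(x)\,d\nu_j(y)+L\eta\Lambda\le Mu. \tag{12}$$

*Step 1: decomposition of the kernel.* For $x\ne y$ let $\alpha=\min(\chi(x),\chi(y))$ and $\delta=|\chi(x)-\chi(y)|$. Writing $k_s$ for $k_s(x,y)$, we have the algebraic identity
$$(\chi(x)+\chi(y))k_s=\chi(x)\chi(y)+2\int_0^\alpha(k_s-r)\,dr+\delta(k_s-\alpha).$$

The last term has modulus at most $1$. To see this, suppose $\chi(x)<\chi(y)$. Then $\alpha=k_s(p,x)$ and $[p,y]\le e^{-\delta}[p,x]$. By the triangle inequality,
$$|k_s-\alpha|\le|k(x,y)-k(p,x)|\le-\log(1-e^{-\delta})\le1/\delta .$$

For $0\le r<\alpha$, both points lie in $B(p,e^{-s-r})$, so $k_s-r\ge-\log2$. Also $(k_s-r)^+=k_{s+r}$. By (8), $k_s-r$ differs from $\int_{s+r}^\infty\psi_t\,dt$ by at most $4/3$. Therefore
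$$(\chi(x)+\chi(y))k_s=\chi(x)\chi(y)+2\int_0^\alpha\!\int_{s+r}^\infty\psi_t(x,y)\,dt\,dr+\mathcal R(x,y), \tag{13}$$
with $|\mathcal R(x,y)|\le1+3\chi(x)$.

*Step 2: upper bound for the quadratic form.* Insert (13) into (12). The contribution of $\mathcal R$ has modulus at most $c(\eta^2+3\eta u)\le4c\eta u$.

The middle term of (13) lies between $0$ and $2Tk$, so Fubini's theorem applies. By Lemma 8, its contribution is
$$2\int_0^\infty\!\!\int_{s+r}^\infty\Psi_t(\nu|_{\{\chi>r\}})\,dt\,dr\ge-8c\eta\sum_i\int_0^\infty\!\!\int_s^\infty\nu_i\{\chi>r,\ \ell_i>t\}\,dt\,dr=-8c\eta\Lambda .$$
Since $L-8c\ge32c^2/\gamma$, we obtain
$$\sum_{i,j}c_{ij}u_iu_j+\frac{32c^2}\gamma\,\eta\Lambda\le(M+4c\eta)u. \tag{14}$$

*Step 3: lower bound for the quadratic form.* Put
$$\tau=\frac{\gamma u}{8c\eta},\qquad u_i'=\int_{\{\chi>\tau+1,\ \lambda_i\le\tau\}}\chi\,d\nu_i,\qquad u'=\sum_iu_i' .$$
Points of these domains of integration satisfy $\ell_i\le s+\tau$. They lie in $B(p,e^{-s-\tau-1})$, whose diameter is less than $e^{-s-\tau}$. By (3), the vector $(u_i')$ has good support. Moreover,
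$$0\le u-u'\le(\tau+1)\eta+\Lambda/\tau .$$
By (10) and $|c_{ij}-\gamma|\le2c$,
$$\sum_{i,j}(c_{ij}-\gamma)u_iu_j\ge-2c(u^2-u'^2)\ge-4cu(u-u').$$
Inserting the value of $\tau$ gives
$$\sum_{i,j}c_{ij}u_iu_j\ge\frac\gamma2u^2-4c\eta u-\frac{32c^2}\gamma\,\eta\Lambda .$$
Together with (14), this yields $\frac\gamma2u^2\le(M+8c\eta)u$, as required. ∎

**Proof of Theorem 4.**

*Equilibrium conditions.* Put $\Phi_i=2\sum_jc_{ij}U^{\mu_j}+W_i$. It is defined on $\Delta_i$ outside the polar set where some $U^{\mu_j}$ is infinite.

For a constrained index take $\rho_i$ as in the statement. For an unconstrained index take $\rho_i=2\mu_i$. Let $\pi_i$ be the nonzero measure $(\rho_i-\mu_i)^+$, normalized to mass $1$, and put $e_i=\int\Phi_i\,d\pi_i\in\mathbb R$.

For a Borel set $E$ and small $\varepsilon>0$, the measure $\mu_i+\varepsilon(\mu_i(E)\pi_i-\mu_i|_E)$ is an allowed replacement for $\mu_i$. The first variation gives $\int_E\Phi_i\,d\mu_i\le e_i\mu_i(E)$. Hence
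$$\Phi_i\le e_i\qquad\mu_i\text{-a.e.} \tag{15}$$

Without constraints we have $e_i=m_i^{-1}\int\Phi_i\,d\mu_i$, and also
$$\Phi_i\ge e_i\qquad\text{q.e. on }\Delta_i. \tag{16}$$
Indeed, otherwise $\{\Phi_i<e_i\}$ would carry a probability measure $\nu$ of finite energy that integrates $W_i$. Moving $\mu_i$ towards $m_i\nu$ would then decrease $J$.

*(a)* The measure $\sum_i(1+\ell_i)\mu_i$ is finite and has no atoms. So its mass on $B(p,r)$ tends to $0$ with $r$, uniformly in $p$. Fix $s\ge b$ so large that $L\eta\le\min_ia_i$ for every $p$. Then
$$L\eta\lambda_i\le W_i^+\le W_i+\text{const}\qquad\mu_i\text{-a.e.}$$
Also $U_s^{\mu_j}\le U^{\mu_j}\le U_s^{\mu_j}+sm_j$. Thus (15) gives (11) with $M$ independent of $p$. By Proposition 10, all $U^{\mu_j}$ are bounded.

The logarithmic moments are finite because $U^{\mu_i}(\infty)=\frac12\int\log(1+|x|^2)\,d\mu_i$. By (15), $W_i$ is bounded above $\mu_i$-a.e., and hence on $\operatorname{supp}\mu_i$ by lower semicontinuity. This gives the claim about compact supports. Only (15) was used, so the constrained case is included.

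*(b)* The first claim follows from (16).

For the second, note that in a local coordinate each $U^{\mu_j}$ is a superharmonic function plus a smooth one. It is therefore finely continuous. Removing a polar set preserves non-thinness [AG, Chapter 7]. Suppose that $\Delta_i$ is non-thin at $x_0$, that all $U^{\mu_j}(x_0)$ are finite, and that $W_i$ has a limit $w_i\in[-\infty,\infty)$ at $x_0$. Taking the fine limit in (16) gives
$$2\sum_jc_{ij}U^{\mu_j}(x_0)+w_i\ge e_i. \tag{17}$$
This is impossible for $x_0=\infty$ and $w_i=-\infty$. So some $U^{\mu_j}(\infty)$ is infinite.

*(c)* Write $U^{\mu_j}=U_s^{\mu_j}+H_s^j$, where $H_s^j(x)=\int\min(k(x,y),s)\,d\mu_j(y)$. If $[x,x_0]\le2e^{-s}$, then $\min(k(x,y),s)\le k(x_0,y)+\log3$. By (a) and dominated convergence,
$$\sup_{[x,x_0]\le2e^{-s}}\big|H_s^j(x)-U^{\mu_j}(x_0)\big|\to0\qquad(s\to\infty). \tag{18}$$

Let $p\to x_0$ with $p\ne x_0$, and define $s$ by $e^{-s}=[p,x_0]$. For large $s$, only the plates with $i\in S(x_0)$ meet $B(p,2e^{-s})$, and $\lambda_i=0$ holds $\mu_i$-a.e. on that ball. Also $\eta\to0$.

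By (15), (17) and (18), for $\mu_i$-a.e. $x\in B(p,e^{-s})$,
$$2\sum_jc_{ij}U_s^{\mu_j}(x)\le e_i-W_i(x)-2\sum_jc_{ij}H_s^j(x)\le o(1),$$
uniformly in $x$. Proposition 10 gives $U_s^{\mu_j}(p)\to0$ for every $j$. By (18), $U^{\mu_j}(p)\to U^{\mu_j}(x_0)$. ∎
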